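\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,euscript}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Ss}{{\EuScript S}}
\newcommand{\Tt}{{\EuScript T}}
\newcommand{\Cc}{{\EuScript C}}
\newcommand{\Aa}{{\EuScript A}}
\newcommand{\Bb}{{\EuScript B}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\x}{{\tt x}}
\renewcommand{\t}{{\tt t}}

\begin{document}

\title[A short comparison of regulous and regular images]{A short comparison of regulous and regular images of Euclidean spaces}
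\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fernando, Fichou, Quarez and Ueno proved that every regulous image $\Ss$ of $\R^n$ contains a dense regular image of $\R^n$, whose complement in $\Ss$ has codimension $\geq2$ when $\dim(\Ss)=n$. The core of their argument is that $\R^n\setminus X$ is a polynomial image of $\R^n$ for each algebraic set $X$ of codimension $\geq2$. We give a one-page proof of this fact, which uses a homogeneous equation, a resultant and the intermediate value theorem. As an application of the same construction, we show that every regulous image of $\R^n$ is itself a regular image of $\R^n$. Those authors proved this for $n=2$ and asked whether it holds in general.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

Let $f:=(\frac{P_1}{Q_1},\ldots,\frac{P_m}{Q_m})$ be a rational map from $\R^n$ to $\R^m$, with each fraction in lowest terms. Its \emph{set of poles} is $\Pol(f):=\{Q_1\cdots Q_m=0\}\subset\R^n$. One calls $f$ \emph{regular} if $\Pol(f)=\varnothing$ and \emph{regulous} if it extends continuously to $\R^n$, see \cite{fhmm}. In the latter case we identify $f$ with its extension, which is a semialgebraic map. If $f$ is regulous, or just locally bounded on $\R^n$, then $P_i$ vanishes on $\{Q_i=0\}$. The common zeros of two coprime polynomials have codimension $\geq2$, so in both cases
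\begin{equation}\label{poles}
\dim(\Pol(f))\leq n-2.
\end{equation}

The problem of describing the polynomial and regular images of $\R^n$ was raised by Gamboa in 1990, and its systematic study started with \cite{fg}. A recent account can be found in \cite[\S1]{fe}. Regulous images were brought into the picture by Fernando, Fichou, Quarez and Ueno, whose main theorem reads as follows.

\begin{thm}[{\cite[Thm.1.4]{ffqu}}]\label{main}
Let $\Ss$ be the image of a regulous map $f:\R^n\to\R^m$. There is a regular map $g:\R^n\to\R^m$ such that $\Tt:=g(\R^n)$ is a dense subset of $\Ss$ and, if $\dim(\Ss)=n$, the set $\Ss\setminus\Tt$ has codimension $\geq2$ in $\Ss$.
\end{thm}

Our purpose is to give a simpler proof. All the difficulty lies in the next statement.

\begin{thm}[{\cite[Thm.1.5]{ffqu}}]\label{complement}
For each algebraic set $X\subset\R^n$ of dimension $\leq n-2$ there is a polynomial map $h:\R^n\to\R^n$ with $h(\R^n)=\R^n\setminus X$.
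\end{thm}

We recall from \cite{ffqu} the passage from the second theorem to the first. Here and below we use two standard facts: a semialgebraic set has the same dimension as its Zariski closure, and semialgebraic maps do not increase dimension \cite[Prop.2.8.2, Thm.2.8.8]{bcr}.

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{poles}, Theorem \ref{complement} applies to $X:=\Pol(f)$. The map $g:=f\circ h$ is regular, and its image $\Tt=f(\R^n\setminus X)$ is dense in $\Ss$ by the continuity of $f$. Moreover, $\Ss\setminus\Tt$ lies in $f(X)$, which has dimension $\leq n-2$.
\end{proof}

The only proof of Theorem \ref{complement} that we know of is the one in \cite[\S2]{ffqu}. It has four parts.
\begin{itemize}
\item[(a)] A polynomial automorphism places $X$ inside a wedge bounded by two hyperplanes.
\item[(b)] The complement of the open wedge is a polynomial image of $\R^n$, by a separate theorem of Fernando and Ueno.
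\item[(c)] By means of complexifications and finite projections, $X$ is written as an intersection of algebraic cylinders whose directions are adapted to the wedge.
\item[(d)] The wedge is filled in, one cylinder $\{G=0\}$ at a time, by maps of the form $(x,t)\mapsto(x,t(1-G^2F^2))$, where $F$ is an equation of the two hyperplanes.
\end{itemize}
We keep the formula in (d). Our main observation is that it needs no wedge: it works for an \emph{arbitrary} polynomial $F$ monic in $t$ (Lemma \ref{fold}). Thus, one may start from any map that avoids $X$ and covers a non-empty Zariski open set. If $0\notin X$ and $H$ is a homogeneous polynomial vanishing on $X$, then $z\mapsto H(z)^2z$ is such a map. This disposes of (a) and (b). As $F$ may change from one step to the next, no family of directions has to be prepared in advance, and (c) reduces to evaluating one resultant at the origin.

Other ingredients also have precedents. For basic semialgebraic subsets of a hyperplane, Fernando and Ueno \cite[Thm.2.1, Lem.2.3]{fu} first contract the hyperplane to a point and then recover part of it with maps that are of odd degree in $t$. Our two steps are non-linear versions of theirs. Maps that move points along parallel lines and fix a cylinder containing $X$ appear in \cite{w}. Enlarging an image until the process stops by Noetherianity is a familiar device over algebraically closed fields, see \cite{a} and \cite[\S3]{bt}, although there each step adds a variable to the source.

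Lemma \ref{fold} has a second consequence, which is not needed for Theorem \ref{main}.

\begin{thm}\label{resol}
Let $f$ be a locally bounded rational map from $\R^n$ to $\R^m$. There is a surjective polynomial map $\phi:\R^n\to\R^n$ such that $f\circ\phi$ is regular.
\end{thm}

If $f$ is regulous, the maps $f$ and $f\circ\phi$ have the same image, and we obtain an affirmative answer to \cite[Question 1.6]{ffqu}.

\begin{cor}\label{equal}
The regulous images of $\R^n$ are exactly its regular images.
\end{cor}

For $n=2$ and with $\phi$ regular, these two statements are \cite[Lem.1.8, Thm.1.7]{ffqu}. They are proved there by following the complex branches of a denominator through a sequence of double oriented blowings-up. Our argument involves no resolution of singularities.

\subsection*{Structure of the article}
Section \ref{s2} contains the proof of Theorem \ref{complement} and so completes that of Theorem \ref{main}. Section \ref{s3} is devoted to Theorem \ref{resol}.

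\section{Complements of algebraic sets as polynomial images}\label{s2}

\subsection{Folding along parallel lines}
Write the points of $\R^n$, where $n\geq1$, as $(x,t)\in\R^{n-1}\times\R$. Polynomials in $\x:=(\x_1,\ldots,\x_{n-1})$ are also regarded as functions on $\R^n$.

\begin{lem}\label{fold}
Let $F\in\R[\x,\t]$ and $G\in\R[\x]$ be such that $F(x,\t)$ is non-constant whenever $G(x)\neq0$. Then the map
$$
\psi:\R^n\to\R^n,\ (x,t)\mapsto(x,\,t-t\,G(x)^2F(x,t)^2)
$$
fixes each point of $\{GF=0\}$ and satisfies $\psi(\{GF\neq0\})=\{G\neq0\}$.
\end{lem}
\begin{proof}
Only the inclusion $\{G\neq0\}\subset\psi(\{GF\neq0\})$ needs an argument. Fix $(x,b)$ with $G(x)\neq0$ and put $P(\t):=G(x)F(x,\t)$ and $Q(\t):=\t-\t P(\t)^2$. The polynomial $Q$ has odd degree $\geq3$ and negative leading coefficient. We look for a solution of $Q(t)=b$ that is not a root of $P$. As $Q$ fixes the roots of $P$, the only solution that could be such a root is $t=b$.

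If $P(b)\neq0$, any real solution will do. If $P(b)=0$, then $Q(b)=b$ and $Q'(b)=1$, so $Q>b$ immediately to the right of $b$. As $Q(t)\to-\infty$ when $t\to+\infty$, there is a solution $t>b$.
\end{proof}

\subsection{Proof of Theorem \ref{complement}}
We may suppose $X\neq\varnothing$. Wherever the origin is placed,
\begin{equation}\label{cone}
\text{\emph{some non-constant homogeneous polynomial $H$ vanishes on $X$.}}
\end{equation}
Indeed, the cone $\Cc:=\{\lambda z:\ \lambda\in\R,\ z\in X\}$ has dimension $\leq n-1$. Hence a non-zero polynomial vanishes on $\Cc$, and so do all its homogeneous components.

Call an algebraic set $Y\subsetneq\R^n$ \emph{admissible} if there is a polynomial map $h:\R^n\to\R^n$ with
\begin{equation}\label{adm}
\R^n\setminus Y\subset h(\R^n)\subset\R^n\setminus X.
\end{equation}
This notion does not depend on the choice of affine coordinates. Admissible sets contain $X$, and we have to prove that $X$ is one of them.

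\smallskip
\noindent\emph{Step 1. There exists an admissible set.}
Place the origin outside $X$, take $H$ as in \eqref{cone}, of degree $e$, and define
$$
h(z):=H(z)^2z.
$$
If $h(z)\in X$, then $0=H(h(z))=H(z)^{2e+1}$, so $h(z)=0\notin X$, which is absurd. If $H(z)\neq0$, then $h(\lambda z)=\lambda^{2e+1}H(z)^2z$ equals $z$ for a suitable $\lambda\in\R$. Thus, $\{H=0\}$ is admissible.

\smallskip
\noindent\emph{Step 2. If $Y$ is admissible and $p\in Y\setminus X$, some admissible subset of $Y$ omits $p$.}
Move the origin to $p$ and take $H$ as in \eqref{cone} for this new origin, say of degree $e$. Let $F$ be a non-zero polynomial that vanishes on $Y$, and let $E$ be a polynomial that vanishes on $X$ but not at $0$. Choose the last basis vector outside the zero sets of $H$ and of the leading form of $F$. Up to constant factors, $H$ and $F$ are then monic of positive degree in $\t$, and $H(0,\t)=\t^e$. Consider the resultant $G\in\R[\x]$ of $H$ and $E$ with respect to $\t$, that is,
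$$
G(x)=E(x,\tau_1)\cdots E(x,\tau_e),\quad\text{where $\tau_1,\ldots,\tau_e\in\C$ are the roots of $H(x,\t)$.}
$$
It vanishes on $X$ because $H$ and $E$ do, whereas $G(0)=E(0)^e\neq0$.

Let $\psi$ be the map of Lemma \ref{fold}. If $\psi(x,t)\in X$, then $G(x)=0$, so $(x,t)=\psi(x,t)\in X$. Hence $\psi(\R^n\setminus X)\subset\R^n\setminus X$. On the other hand, $\psi(\R^n\setminus Y)$ contains $\psi(\{GF\neq0\})=\{G\neq0\}$ and also the set $\{G=0\}\setminus Y$, which consists of fixed points. Applying $\psi$ to \eqref{adm} we get
$$
\R^n\setminus(Y\cap\{G=0\})\subset(\psi\circ h)(\R^n)\subset\R^n\setminus X.
$$
Thus, $Y\cap\{G=0\}$ is admissible, and it omits $p$.

\smallskip
\noindent\emph{Step 3. Conclusion.}
The Zariski topology is Noetherian, so by Step 1 there is a minimal admissible set. By Step 2 it equals $X$.\qed

\begin{remark}
The same proof works over any algebraically closed field $K$. The only change is in the last case of Lemma \ref{fold}: there $b$ is a simple root of $Q-b$, which has degree $\geq3$ and therefore has another root. Thus, $K^n\setminus X$ is a polynomial image of $K^n$ for each Zariski closed set $X$ of codimension $\geq2$. Barth and Truong \cite{bt} proved this in characteristic zero for $X$ contained in a hyperplane and left the general case open. A surjection $\C^{n+1}\to\C^n\setminus X$ was obtained in \cite{k}.
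\end{remark}

\section{Removal of poles using surjective polynomial maps}\label{s3}

To prove Theorem \ref{resol} we make the preimage of the set of poles so large that, by \eqref{poles}, it cannot consist of poles. The following example shows the mechanism.

\begin{example}
Let $f(t,z):=\frac{t^3}{t^2+z^2}$ and $\kappa(t,z):=((1-t^2)t,(1-t^2)z)$. The only pole of $f\circ\kappa=(1-t^2)f$ is the origin. As $\kappa$ is surjective and contracts the line $\{t=1\}$ to the origin, $\kappa(\R^2\setminus\{0\})=\R^2$. Hence we may take $\phi:=\kappa\circ h$, where $h$ is a polynomial map with image $\R^2\setminus\{0\}$.
\end{example}

\subsection{Surjective maps with large fibers}

\begin{lem}\label{fibers}
Let $Y\subset\R^n$ be a non-empty algebraic set of dimension $d\leq n-2$ and let $W$ be an irreducible component of $Y$ of dimension $d$. There exist an algebraic set $W_0\subsetneq W$ and a surjective polynomial map $\kappa:\R^n\to\R^n$ such that $\kappa|_Y=\id_Y$ and $\dim(\kappa^{-1}(p))\geq n-d-1$ for each $p\in W\setminus W_0$.
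\end{lem}
\begin{proof}
By the primitive element theorem there are linear coordinates $(x,t,z)\in\R^d\times\R\times\R^{n-d-1}$ such that $x_1,\ldots,x_d$ form a transcendence basis of the field of rational functions of $W$ and this field equals $\R(x)[t]$. Clearing denominators, we find $G\in\R[\x]\setminus\{0\}$ and a polynomial map $R:\R^{d+1}\to\R^{n-d-1}$ such that
\begin{equation}\label{graph}
G(x)z=R(x,t)\quad\text{for each $(x,t,z)\in W$.}
\end{equation}
The projection of $Y$ to $\R^{d+1}$ has dimension $\leq d$, so some non-zero $F\in\R[\x,\t]$ vanishes on $Y$. No non-zero element of $\R[\x]$ vanishes on $W$, so $F$ has positive degree in $\t$. Multiply $G$ and $R$ by the leading coefficient of $F$ with respect to $\t$. Then $W_0:=W\cap\{G=0\}$ is a proper subset of $W$, and Lemma \ref{fold} applies to $F$ and $G$ and provides $\psi:\R^{d+1}\to\R^{d+1}$.

Put $P:=GF$. As $\psi$ is congruent to the identity modulo $P^2$, there is $A\in\R[\x,\t]$ with
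\begin{equation}\label{factor}
P\circ\psi=P\cdot(1-PA).
\end{equation}
Write $u:=(x,t)$ and define
$$
\kappa(u,z):=\big(\psi(u),\ (1-P(u)A(u))z+F(u)A(u)R(\psi(u))\big).
$$
This map fixes each point of $Y$, because $F$ vanishes there.

To see that $\kappa$ is surjective it suffices to find, for each $v\in\R^{d+1}$, a point $u\in\psi^{-1}(v)$ with $1-P(u)A(u)\neq0$. If $P(v)=0$, take $u:=v$. If $P(v)\neq0$, then $\psi^{-1}(v)\neq\varnothing$ by Lemma \ref{fold}, and any of its points will do by \eqref{factor}.

Finally, let $p:=(v,w)\in W\setminus W_0$, so that $P(v)=0$ and $G(v)\neq0$. Lemma \ref{fold} gives $u\in\psi^{-1}(v)$ with $P(u)\neq0$. By \eqref{factor} we have $P(u)A(u)=1$, that is, $F(u)A(u)=1/G(u)=1/G(v)$. By \eqref{graph} it follows that $\kappa(u,z)=(v,R(v)/G(v))=p$ for all $z\in\R^{n-d-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{resol}}
If $\varphi:\R^n\to\R^n$ is a polynomial map with dense image, then $f\circ\varphi$ is again a locally bounded rational map and $\Pol(f\circ\varphi)\subset\varphi^{-1}(\Pol(f))$. We also use the following consequence of Hardt's triviality theorem \cite[Thm.9.3.2]{bcr}: if all the fibers of a continuous semialgebraic surjection $\Aa\to\Bb\neq\varnothing$ have dimension $\geq c$, then $\dim(\Aa)\geq\dim(\Bb)+c$.

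Consider the pairs $(Y,\varphi)$, where $Y\subset\R^n$ is an algebraic set of dimension $\leq n-2$ and $\varphi:\R^n\to\R^n$ is a surjective polynomial map, such that
\begin{equation}\label{pair}
\varphi|_Y=\id_Y\quad\text{and}\quad\R^n\setminus Y\subset\varphi(\R^n\setminus\Pol(f\circ\varphi)).
\end{equation}
One such pair is $(\Pol(f),\id)$. Choose a pair with $Y$ minimal.

\smallskip
\noindent\emph{Step 1. The set $Y$ is empty.}
Otherwise, take $d$, $W$, $W_0$ and $\kappa$ as in Lemma \ref{fibers}. Put $Z:=\Pol(f\circ\varphi\circ\kappa)$ and consider the semialgebraic set
$$
\Bb:=\{p\in W\setminus W_0:\ \kappa^{-1}(p)\subset Z\}.
$$
If $\Bb\neq\varnothing$, then \eqref{poles} yields
$$
\dim(\Bb)+n-d-1\leq\dim(\kappa^{-1}(\Bb))\leq\dim(Z)\leq n-2.
$$
So $\dim(\Bb)<d$ in any case. Let $Y'$ be the union of $W_0$, the Zariski closure of $\Bb$ and the irreducible components of $Y$ other than $W$. As $W$ is irreducible, $Y'\subsetneq Y$.

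We check that $(Y',\varphi\circ\kappa)$ satisfies \eqref{pair}, which contradicts the minimality of $Y$. The map $\varphi\circ\kappa$ is surjective and fixes each point of $Y$. Let $p\in\R^n\setminus Y'$.
\begin{itemize}
\item If $p\notin Y$, then $p=\varphi(q)$ for some $q\notin\Pol(f\circ\varphi)$. The set $\kappa^{-1}(q)$ is non-empty, does not meet $Z$ and is sent to $p$ by $\varphi\circ\kappa$.
\item If $p\in Y$, then $p\in W\setminus(W_0\cup\Bb)$. Hence $p=\kappa(q)$ for some $q\notin Z$, and $(\varphi\circ\kappa)(q)=\varphi(p)=p$.
\end{itemize}

\noindent\emph{Step 2. Conclusion.}
By Theorem \ref{complement} there is a polynomial map $h:\R^n\to\R^n$ with image $\R^n\setminus\Pol(f\circ\varphi)$. Put $\phi:=\varphi\circ h$. Then $f\circ\phi$ has no poles, and $\phi$ is surjective by \eqref{pair} because $Y=\varnothing$.\qed

\end{document}
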